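\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\bn{\mathbf n}
\def\bo{\mathbf 1}
\def\one{\mathbb I}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cG{\mathcal G}
\def\cB{\mathcal B}
\def\sL{\mathsf L}
\def\sR{\mathsf R}

\begin{document}
\title[Visiting probabilities of geodesics]{Sharp visiting probabilities for the geodesic in exponential last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the probability that the geodesic across an $n\times n$ square in exponential last passage percolation visits a given vertex. For every vertex of the square, this probability is $\ell^{-2/3}\exp(-I+O(1+\sqrt I))$, where $\ell$ is the distance to the nearer endpoint and $I$ is explicit. For vertices at macroscopic distance from the boundary we also find the term of order $\sqrt I$. This extends the midpoint estimate of Agarwal and Basu to all times and all sizes of deviation. It also gives the second term in the tail of the directed landscape geodesic, whose first term was found by Spivak.
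\end{abstract}
\maketitle

\section{Introduction}

Attach independent exponential weights $\omega_u$ of mean one to the vertices of $\Z^2$. The passage time between two ordered vertices is the largest weight of an up/right path joining them, endpoints included, and the maximizing path is the geodesic. Let $\Gamma_n$ be the geodesic from $(1,1)$ to $(n-1,n-1)$. It can visit any lattice point of the open square $(0,n)^2$, but typically keeps within distance of order $n^{2/3}$ of the diagonal. Agarwal and Basu \cite{AB} proved that it visits $(\frac n2-tn^{2/3},\frac n2+tn^{2/3})$ with probability $n^{-2/3}\exp(-(\frac83+o(1))t^3)$ when $1\ll t\le n^{1/40000}$.

We treat every vertex $v=(x,y)$. By the symmetries of the square we may assume throughout that
\[
1\le x\le y,\qquad \ell:=x+y\le n,\qquad\text{and we put } d:=y-x.
\]
Let $\tau$ be the unique solution in $[(\sqrt x+\sqrt y)^2,\,2\ell]$ of
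\begin{equation}\label{e:tau}
(\tau^2-2\ell\tau+d^2)\big(3-\sqrt{2\tau/n}\big)^2=d^2,
\end{equation}
and define
\[
\lambda=\frac{d}{\tau(3-\sqrt{2\tau/n})},\qquad \theta=\lambda\sqrt{\frac{\tau}{2n}},\qquad
z_3=\tfrac12+\theta,\quad z_2=z_3-\lambda,\quad z_1=z_3-2\lambda,
\]
\begin{equation}\label{e:I}
I=I_n(v)=x\log\Big(1-\frac{\lambda^2}{z_2^2}\Big)-y\log\Big(1-\frac{\lambda^2}{(1-z_2)^2}\Big)-n\log\frac{1+2\theta}{1-2\theta}+4n\theta .
\end{equation}
We shall see that $I\asymp d^3/\ell^2$, and that for small $d/\ell$
\begin{equation}\label{e:Imod}
I=\frac{d^3}{3\ell^2(3-2\sqrt{\ell/n})^2}\big(1+O(d^2/\ell^2)\big).
\end{equation}

\begin{theorem}\label{t:all}
There is an absolute constant $C$ such that, for all $n$ and $v$,
\[
\ell^{-2/3}e^{-I-C(1+\sqrt I)}\le \P(v\in\Gamma_n)\le \ell^{-2/3}e^{-I+C(1+\sqrt I)}.
\]
\end{theorem}

The order of the error cannot be reduced. Away from the boundary we determine it.

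\begin{theorem}\label{t:second}
For all $\kappa,\epsilon>0$ there is $I_0$ such that, whenever $x\ge\kappa n$ and $I\ge I_0$,
\[
\Big|\log\big(n^{2/3}\,\P(v\in\Gamma_n)\big)+I-\tfrac{16}{3}\sqrt{n\theta^3}\Big|\le\epsilon\sqrt I .
\]
\end{theorem}

Here $n\theta^3\asymp I$, with constants depending on $\kappa$. For $0<\gamma\le\frac12$ let
\[
c_\gamma=\frac{2}{3\gamma^2(3-\sqrt{8\gamma})^2},\qquad c'_\gamma=\frac{16}{3(3\sqrt{2\gamma}-4\gamma)^{3/2}},
\]
so that $c_{1/2}=8/3$ and $c'_{1/2}=16/3$.

\begin{corollary}\label{c:mod}
Fix $\gamma\in(0,\frac12]$, and let $v$ be the integer part of $(\gamma n-tn^{2/3},\gamma n+tn^{2/3})$. If $t\to\infty$ and $t=o(n^{1/3})$, then
\[
\P(v\in\Gamma_n)=n^{-2/3}\exp\big(-c_\gamma t^3+(c'_\gamma+o(1))t^{3/2}+O(t^5n^{-2/3})\big).
\]
\end{corollary}

\begin{corollary}\label{c:dl}
Let $\Gamma_\infty$ be the directed landscape geodesic from $(0,0)$ to $(0,1)$, and fix $\gamma\in(0,\frac12]$. As $r\to\infty$,
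\[
\P(\Gamma_\infty(\gamma)\ge r)=\exp\big(-4c_\gamma r^3+(2c'_\gamma+o(1))r^{3/2}\big).
\]
\end{corollary}

\subsection{Strategy of the proofs and earlier work}
Conjectures for the leading constant at a general time were made by Liu \cite{Liu} and by Das, Dauvergne and Vir\'ag \cite{DDV}. Spivak \cite{Sp} disproved them for $\gamma\ne\frac12$ and obtained the term $-4c_\gamma r^3$ of Corollary \ref{c:dl}. His optimal geodesic has two straight pieces and a curved one, and our parameters $z_1,z_2,z_3$ are modelled on it.

For deviations of order $n$, Alberts, Basu, Groathouse and Shen \cite{ABGS} found the rate at the midpoint, for general weights. Agarwal \cite{Ag} proved a large deviation principle for the whole path, with a variational rate function. To our knowledge, \eqref{e:I} is the first explicit lattice rate away from the midpoint.

Two related second-order terms are known. A $t^{3/2}$ correction appears in the tail of the maximizer of the parabolic Airy$_2$ process \cite{BLS}. McKeown and Nakajima \cite{MN} proved that the corner path is the geodesic with probability $(2/e)^{2n}\exp((\frac43+o(1))\sqrt{2n})$. We do not prove Theorem \ref{t:second} near the boundary, but at the corner, where $\theta\to\frac12$, its formula agrees with theirs.

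For the proofs, we cut the square along a down-right path through $v$. The passage times from the two endpoints to the cut form independent profiles $F$ and $G$, and the geodesic crosses where $F+G$ is largest. Each profile is a random walk conditioned to stay above a second curve. This is the Gibbs property of \cite{CH}, and we use it in the spirit of the tangent method of \cite{GH} and the density comparisons of \cite{Da}.

Our main tool for upper bounds is a Cauchy--Schwarz inequality that dominates a piece of a profile by a walk with independent increments of \emph{arbitrary} rates. The right choice of rates produces $e^{-I}$, and a ballot problem produces $\ell^{-2/3}$. The second term appears because $v$ wins more easily when the total passage time $T_n$ is small: it is the logarithm of $\E e^{\theta(4n-T_n)}$, to leading order. To isolate it we use total positivity and log-concavity (for the latter in this setting, see \cite{BKM}).

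\subsection*{Organisation of the paper}
Section \ref{s:pre} contains preliminary estimates, and Section \ref{s:comp} the comparisons with random walks. Theorem \ref{t:all} is proved in Section \ref{s:all}. Theorem \ref{t:second} and the corollaries are proved in Section \ref{s:sec}.

\section{Preliminary estimates}\label{s:pre}

Write $\bo=(1,1)$, $\bn=(n,n)$ and $w=\bn-v$. Let $T(u)$ be the passage time from $\bo$ to $u\in\N^2$, with $T=0$ on the axes, and let $T_n=T(n-1,n-1)$. For $u\in(0,\infty)^2$ and $z\in(0,1)$ put
\[
f_u(z)=u_1\log z-u_2\log(1-z),\qquad g(u)=(\sqrt{u_1}+\sqrt{u_2})^2,\qquad \zeta(u)=\sqrt{u_1/g(u)},
\]
and $\sigma(u)=(u_1\wedge u_2)^{-1/6}(u_1\vee u_2)^{1/2}$. Then
\begin{equation}\label{e:fp}
f_u'(z)=\frac{u_1}z+\frac{u_2}{1-z}=g(u)+g(u)\frac{(z-\zeta(u))^2}{z(1-z)} .
\end{equation}
So $u\mapsto f'_u(z)$ is the linear function tangent to $g$ along the ray $\zeta(u)=z$. Define real numbers $k_1,k_2,k_3$ by
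\[
\zeta(k_1,y)=z_1,\qquad \zeta(k_2,y)=z_2,\qquad \zeta(n-k_3,n-y)=z_3 .
\]
From now on $t:=1+\lambda\ell^{1/3}$, which is comparable to the $t$ of Corollary \ref{c:mod}.

\begin{lemma}\label{l:par}
Equation \eqref{e:tau} has a unique solution in $[g(v),2\ell]$, and the following hold.
\begin{enumerate}
\item[(a)] $d/(6\ell)\le\lambda\le d/\ell$, $\theta\le\lambda\sqrt{\ell/n}$, $z_2\ge\frac14$, $1-z_3\ge(n-y)/(4n)$, and
\[
x/\ell\le z_1\le\zeta(v)\le z_2\le\tfrac12\le z_3\le1-z_1.
\]
\item[(b)] $f_v'(z_1)=f_v'(z_2)=\tau$ and $f'_w(z_3)=4n-\tau$.
\item[(c)] $z_3/(1-z_3)\ge(n-x)/(n-y)$, and
\[
k_3\le x-d\le x^2/y\le k_1\le x-\lambda x,\qquad x+4\lambda x\le k_2\le y .
\]
\item[(d)] $I=f_v(z_1)-2f_v(z_2)+f_v(z_3)-f_\bn(z_3)+4n\theta\asymp\lambda^3\ell$, and \eqref{e:Imod} holds. In particular $1+I\asymp t^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. Otherwise the left side of \eqref{e:tau} vanishes at $g(v)$ and is at least $d^2$ at $2\ell$. In between, its logarithmic derivative is at least $2/(\tau-\ell)-2/\tau>0$. This gives existence and uniqueness.

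The definitions give $z_1+z_2=1-d/\tau$ and $\tau^2\lambda^2=\tau^2-2\ell\tau+d^2$. Hence $z_1z_2=x/\tau$ and $(1-z_1)(1-z_2)=y/\tau$, so
\[
f_v'(z)-\tau=\frac{\tau(z-z_1)(z-z_2)}{z(1-z)},\qquad f'_\bn(z)-4n=\frac{4n(z-\frac12)^2}{z(1-z)} .
\]
These agree at $z_3$, since $2\tau\lambda^2=4n\theta^2$. This proves (b), and (a) follows using $\ell\le\tau\le2\ell$.

The first claim of (c) is the inequality $f'_w(z_3)\ge4n-2\ell=f_w'(\frac12)$, and it gives $n-k_3\ge(n-x)^2/(n-y)\ge n-x+d$. The rest of (c) follows from $z_2\le\frac12$ and
\[
k_2/x=x/k_1=1+\lambda/(z_1(1-z_2))\ge1+4\lambda.
\]

The formula in (d) restates \eqref{e:I}, and it can be written as
\[
I=\int_{z_1}^{1/2}|f_v'-\tau|\,dz+\int_{1/2}^{z_3}(4n-\tau-f_w')\,dz .
\]
The second integrand is nonnegative by convexity, so $I\ge\frac23\tau\lambda^3$. Both integrands are at most $C\tau\lambda^2$. For the second, bound it by $f_v'-\tau$ if $z_3\le\frac34$, and by $4n\le32\tau\lambda^2$ otherwise. For small $\lambda$ we have $z(1-z)=\frac14+O(\lambda^2)$ on $[z_1,z_3]$ and $\tau=2\ell(1+O(\lambda^2))$. Therefore $I=(4\tau\lambda^3-\frac{16}3n\theta^3)(1+O(\lambda^2))$, which is \eqref{e:Imod}.
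\end{proof}

We quote four results. Parts (a) and (b) use the identity in law between $T(u)$ and the largest Laguerre eigenvalue \cite{Jo}.

\begin{proposition}\label{p:known}
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 2]{LR}} For $u_1\le u_2$ and $0<\epsilon\le1$,
\[
\P\big(T(u)\le(1-\epsilon)g(u)\big)\le C\exp\big(-c\min(u_1u_2\epsilon^2,\,u_1^{1/2}u_2^{3/2}\epsilon^3)\big).
\]
\item[(b)] {\rm\cite[Section 5]{DIK}} If $N^{1/3}\ll U\ll N$, then
\[
\log\P(T(N,N)\le4N-U)=-(1+o(1))U^3/(192N).
\]
\item[(c)] {\rm\cite[Proposition C.9]{BGZ}} If $u_1\asymp u_2$, the geodesic from $\bo$ to $u$ moves further than $ru_2^{2/3}$ from the straight line with probability at most $Ce^{-cr^3}$.
\item[(d)] {\rm\cite{Ra,EJS}} For $0<z\le z'<1$, we have $\E e^{(z'-z)T(u)}\le e^{f_u(z')-f_u(z)}$.
\end{enumerate}
\end{proposition}

By (a), $\E(g(u)-T(u))_+\le C\sigma(u)$ for all $u$. If $u_1\asymp u_2$, then for $r,\mu\ge0$
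\begin{equation}\label{e:low}
\P(T(u)\le g(u)-r)\le Ce^{-cr^3/u_2},\qquad \E e^{\mu(g(u)-T(u))_+}\le Ce^{C\sqrt{\mu^3u_2}} .
\end{equation}
Each $T(u)$ is a convex increasing function of the weights. So events $\{T(u)\le h_u\text{ for all }u\in A\}$ are positively correlated, by Harris' inequality. Their probability is a log-concave function of $h$, by Pr\'ekopa's theorem \cite{Pr}.

\begin{lemma}\label{l:line}
For all $j\ge1$ and $z\in(0,1)$,
\[
\P\big(T(k,j)\le f'_{(k,j)}(z)\text{ for all }k\ge1\big)\ge1/e.
\]
Consequently, if $A$ is an interval of at most $rj^{2/3}$ integers of order $j$, then
\begin{equation}\label{e:bar}
\P\big(T(k,j)\le g(k,j)+j^{1/3}\text{ for all }k\in A\big)\ge e^{-C(1+r)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the stationary passage time, with boundary rates $z$ and $1-z$ on the horizontal and vertical axes. Then $\E[B(m,j)-B(m,0)]=j/(1-z)$ \cite{BCS}. If $T'_k$ is the bulk passage time from $(m+1-k,1)$ to $(m,j)$, then
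\[
T_k'-[B(m,0)-B(m+1-k,0)]\le B(m,j)-B(m,0).
\]
Average over the boundary weights, maximize over $k$, and rotate the rectangle. This shows that $Y=\max_{k\le m}(T(k,j)-f'_{(k,j)}(z))$ has $\E Y\le0$.

The distribution function $\Phi$ of $Y$ is continuous and log-concave. So $\log\Phi(0)\ge\log\Phi(\E Y)\ge\E\log\Phi(Y)=-1$. Now let $m\to\infty$. For \eqref{e:bar}, use tangent lines at points $cj^{2/3}$ apart, and Harris' inequality.
\end{proof}

The proof also shows that $\E T(u)\le g(u)$. We finish with three estimates for random walks. All variables in them are independent and exponential.

\begin{lemma}\label{l:rw}
\begin{enumerate}
\item[(a)] Let $\alpha_0,\alpha_1,\dots$ have rates at least $p$, and $\beta_1,\beta_2,\dots$ rates at most $p'$, where $p\le p'$. Then
\[
\P(\beta_1+\dots+\beta_i\le\alpha_0+\dots+\alpha_i\text{ for all }i\le L)\le C(1-p/p'+L^{-1/2}).
\]
\item[(b)] Let $S,S'$ be two walks with steps of rate one. For each $K$ there are $K',c>0$ such that, for large $N$, the following has probability at least $cN^{-1/2}$: $S_N-S_N'\ge K\sqrt N$, and for all $i\le N$ we have $S_i\ge S_i'$ and $|S_i-i|\vee|S_i'-i|\le K'\sqrt N$.
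\item[(c)] Let $Z_i$ be the centred partial sums of variables with rates in $[\kappa,1]$. If $r$ is large, $\psi_0=0$ and $|\psi_i-\psi_{i-1}|\le\frac1{10}$, then
\[
\P(|Z_i-\psi_i|\le r\text{ for all }i\le N)\ge\exp\Big(-C_\kappa\Big(1+N/r^2+\sum_i(\psi_i-\psi_{i-1})^2\Big)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may take the rates equal to $p$ and $p'$. Superpose the two Poisson processes. The event forces a simple random walk, with up-probability $p'/(p+p')$, to avoid $-2$ for $L$ steps. This walk never hits $-1$ with probability $1-p/p'$, and first hits it at time $i$ with probability at most $Ci^{-3/2}$. The hitting time of $-2$ is the sum of two such times.

(b) Let $\varsigma$ be the first time that $S<S'$. Sparre Andersen's theorem gives $\P(\varsigma>N)\asymp N^{-1/2}$. Given $\varsigma>N$, the variable $(S_N-S_N')/\sqrt{2N}$ has a Rayleigh limit \cite{Ig}. Since $\E[\varsigma\wedge N]\le C\sqrt N$, Kolmogorov's inequality for the walks stopped at $\varsigma$ bounds the probability that $\varsigma>N$ and the $K'$-condition fails by $C/(K'^2\sqrt N)$.

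(c) For $\psi=0$, apply the invariance principle on blocks of $r^2$ steps. In general, let $\tilde\P$ shift the $i$th mean by $\psi_i-\psi_{i-1}$. Then $\E(d\tilde\P/d\P)^2\le\exp(C\sum(\psi_i-\psi_{i-1})^2)$, and every event $A$ satisfies $\P(A)\ge\tilde\P(A)^2/\E(d\tilde\P/d\P)^2$.
\end{proof}

\section{Comparison of profiles with random walks}\label{s:comp}

Let $\pi$ be a down-right lattice path in $\N^2$ from $a$ to $b$. Denote the endpoints of an edge $e$ by $e^-\le e^+$, in the coordinatewise order. The RSK correspondence assigns to the weights in the rectangle $[\bo,u]$ a decreasing positive vector $\mu^u$ of length $u_1\wedge u_2$, with $\mu_1^u=T(u)$. Write $|\mu|=\sum_i\mu_i$, and
\[
V_k(\mu)=\prod_{i<i'}(\mu_i-\mu_{i'})\prod_{i=1}^m\frac{\mu_i^{k-m}}{(k-i)!}\qquad\text{for $\mu$ of length }m\le k .
\]
The vectors $(\mu^u)_{u\in\pi}$ form the exponential limit of a Schur process; see \cite{DY} for general paths and \cite{Jo} for the limit. That is, their joint density is
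\begin{equation}\label{e:schur}
V_{a_1}(\mu^a)V_{b_2}(\mu^b)\,e^{-(|\mu^a|+|\mu^b|)/2}\prod_{e\in\pi}e^{-(|\mu^{e^+}|-|\mu^{e^-}|)/2}\,\one\{\mu_1^{e^+}\ge\mu_1^{e^-}\ge\mu_2^{e^+}\ge\cdots\}.
\end{equation}
The formula remains true for paths that touch the axes, where $\mu^u$ is empty and $V_k=1$.

Separate the first coordinates $h_u=\mu_1^u$ in \eqref{e:schur}. The factors that involve only the other coordinates form exactly the density \eqref{e:schur} for the path $\pi-\bo$. Hence the profile $(T(u))_{u\in\pi}$ has density
\begin{equation}\label{e:top}
p(h)=\exp\Big(-h_b-\sum_{e\text{ vertical}}\xi_e\Big)\,\E\big[\sL_a(h_a)\sR_b(h_b);\ T(e^+-\bo)\le h_{e^-}\text{ for all }e\in\pi\big]
\end{equation}
on the set where all the increments $\xi_e=h_{e^+}-h_{e^-}$ are positive. Here, for $h>0$,
\[
\sL_u(h)=\frac{h^{(u_1-u_2)_+}}{(u_1-1)!}\prod_i(h-\mu_i^{u-\bo})_+,\qquad
\sR_u=\frac{\sL_u}{\rho_u},\qquad \rho_u(h)=h^{u_1-u_2}\frac{(u_2-1)!}{(u_1-1)!},
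\]
and $\sL_u=\sR_u=0$ for $h\le0$.

A \emph{labelling} of $\pi$ gives a number $z_e\in(0,1)$ to each edge, together with two \emph{end labels}, one before $a$ and one after $b$. Let $z_u^-$ and $z_u^+$ be the labels just before and just after $u$. Under the law $Q$, the $\xi_e$ are independent exponentials, of rate $z_e$ on horizontal edges and $1-z_e$ on vertical edges. Let $q$ be their joint density, and put
\[
\cS(h)=\sum_{u\in\pi}\int_{z_u^-}^{z_u^+}(f_u'(z)-h_u)\,dz .
\]
Summation by parts gives
\begin{equation}\label{e:sbp}
q(\xi)e^{\cS(h)}=\exp\Big(z_a^-h_a-f_a(z_a^-)-z_b^+h_b+f_b(z_b^+)-\sum_{e\text{ vertical}}\xi_e\Big).
\end{equation}

\subsection{Upper bound}
Put $\Theta_{u,z}(h)=\rho_u(h)e^{(1-2z)h+2f_u(z)}$.

\begin{proposition}\label{p:up}
Let $\Phi\ge0$ be a function of the increments of $T$ along $\pi$. Let $\Xi\ge0$ be a function of the values of $T$ along a down-right path starting at $b$. For every labelling,
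\[
\E\big[\Phi\,e^{-\cS(T)}\,\Xi\big]\le Q[\Phi]\ \E\big[\Theta_{a,z_a^-}(T(a))\big]^{1/2}\ \E\big[\Xi^2/\Theta_{b,z_b^+}(T(b))\big]^{1/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{e:schur} the vectors $\mu^u$ form a Markov chain, so we may replace $\Xi$ by $\bar\Xi=\E[\Xi\mid\mu^b]$. This is a function of the first coordinate and the others, which we evaluate at $(h,\mu^{b-\bo})$. Put
\[
\hat\sL(h)=\sL_a(h)e^{f_a(z_a^-)-z_a^-h},\qquad \hat\sR(h)=\bar\Xi\,\sR_b(h)e^{-f_b(z_b^+)-(1-z_b^+)h}.
\]
Use \eqref{e:top} and \eqref{e:sbp}, and drop the constraints on $T(e^+-\bo)$. The left side is then at most
\[
\int\Phi(\xi)q(\xi)\int\E[\hat\sL(h_a)\hat\sR(h_b)]\,dh_a\,d\xi .
\]
For fixed $\xi$, the difference $h_b-h_a$ is constant. By Cauchy--Schwarz, the inner integral is at most $(\int\E\hat\sL^2\,dh)^{1/2}(\int\E\hat\sR^2\,dh)^{1/2}$.

For a path with one vertex, \eqref{e:top} says that $T(u)$ has density $e^{-h}\E[\sL_u\sR_u]$. Since $\sL_u=\rho_u\sR_u$, the two integrals equal $\E\Theta_{a,z_a^-}(T(a))$ and $\E[\bar\Xi^2/\Theta_{b,z_b^+}(T(b))]$. Finally apply conditional Jensen to $\bar\Xi$.
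\end{proof}

\begin{lemma}\label{l:end}
There is $C_0$ such that the following hold for $u_1\le u_2$. Write $r=u_2-u_1$ and $\zeta=\zeta(u)$.
\begin{enumerate}
\item[(a)] If $z\le\zeta$, then $\E\Theta_{u,z}(T(u))$ is at most $C$ when $u_1\ge C_0$, and at most $e^{C\sqrt{u_2}}$ otherwise.
\item[(b)] If $u_1\ge C_0\vee(u_2/2)$, then $\E\Theta_{u,1/2}(T(u))\le Ce^{Cr^3/u_2^2}$.
\item[(c)] If $z\le\zeta$, then $1/\Theta_{u,z}\le C\sqrt{u_2/u_1}\,e^{2f_u(\zeta)-2f_u(z)}$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop $u$ from the notation. By Stirling's formula,
\begin{equation}\label{e:stir}
\Theta_z(h)\asymp\sqrt{u_1/u_2}\,\exp\Big(\varphi(h)+2\int_\zeta^z(f'(s)-h)\,ds\Big),\qquad \varphi(h)=r\Big(\frac hg-1-\log\frac hg\Big)\ge0 .
\end{equation}
This proves (c). Next we claim that
\begin{equation}\label{e:beta}
\E\Theta_z(T)\le1+\E\Theta_z(T\wedge g)\qquad\text{for }z\le\tfrac12 .
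\end{equation}
For $r=0$ this follows from Proposition \ref{p:known}(d). For $r\ge1$, with $\mathrm B$ the Beta function,
\[
\Theta_z(h)=\frac{e^{2f(z)}}{\mathrm B(u_1,r)}\int_0^\infty s^{r-1}e^{(1-2z-s)h}\,ds .
\]
The part with $s>1-2z$ decreases in $h$, so it is at most $\Theta_z(h\wedge g)$. For $s<1-2z$, put $z'=1-z-s$ and $p=zz'/(s+zz')$. By Proposition \ref{p:known}(d), the expectation of this part is at most $\mathrm B(u_1,r)^{-1}\int p^{u_1}(1-p)^r\,ds/s$. Since $ds/s\le|dp|/(p(1-p))$, that is at most $1$. This proves \eqref{e:beta}.

Now we show that $\E e^{2\varphi(T\wedge g)}\le C$ if $u_1\ge C_0$. Write $T=(1-\epsilon)g$. On $\{0\le\epsilon\le\frac12\}$ we have $\varphi(T)\le u_2\epsilon^2$, while Proposition \ref{p:known}(a) gives
\[
\P(\sqrt{u_2}\,\epsilon\ge s)\le C\exp\big(-c\sqrt{u_1}(s^2\wedge s^3)\big).
\]
So this part is bounded. On $\{\epsilon>\frac12\}$, which has probability at most $Ce^{-cu_1u_2}$, we have $e^{2\varphi(T)}\le(g/T)^{2r}$. As $u_1T$ dominates the sum of all $u_1u_2$ weights, $\E(g/T)^{4r}\le8^{4r}$ for $u_1\ge8$. Cauchy--Schwarz bounds this part too, if $C_0$ is large.

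For $z\le\zeta$ and $h\le g$ the integral in \eqref{e:stir} is nonpositive. This gives (a) for $u_1\ge C_0$. For $u_1<C_0$, use $\sL_u(h)\le h^{u_1-1}$ to get
\[
\E\Theta_z(T)=\int\E\hat\sL^2\,dh\le C(1-z)^{-2u_2}\le e^{C\sqrt{u_2}}.
\]
For (b), the integral in \eqref{e:stir} is at most $Cr^3/u_2^2+C(r/u_2)(g-h)$ when $h\le g$. Conclude by \eqref{e:beta}, Cauchy--Schwarz and \eqref{e:low}.
\end{proof}

Note that $1/\Theta_{(u_1,u_2),1/2}=\Theta_{(u_2,u_1),1/2}$. Suppose that $a_1\le a_2\le2a_1$ and $b_2\le b_1\le2b_2$, with all coordinates at least $C_0$. Taking all labels equal to $\frac12$, we find that any event $A$ determined by the increments satisfies
\begin{equation}\label{e:dom}
\P(A)\le C\,Q(A)\exp\big(C(a_2-a_1)^3/a_2^2+C(b_1-b_2)^3/b_1^2\big).
\end{equation}

\subsection{Lower bound}
Here $\pi$ is horizontal. Fix a row $j\ge1$ and columns $1\le a<b$. In this subsection write $T_k,g_k,\zeta_k,\sigma_k$ for the values at $(k,j)$. Let $m>2b+j$ be arbitrary, and define
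\[
\Pi(h)=\P\big(T(k,j-1)\le h_k\text{ for }a\le k\le b\big),\qquad \Sigma=\sum_{k=a}^b\frac{(k\wedge j)^{1/3}}k .
\]
For an absolute constant $K$ chosen below, let $O$ be the event that
\[
T_k\le T_a+\frac{k-a}{\zeta_a}+K\sigma_a\quad(1\le k<a),\qquad T_k\le T_b+\frac{k-b}{\zeta_b}+K\sigma_b\quad(b<k\le m).
\]

\begin{proposition}\label{p:low}
Take any labelling with end labels $\zeta_a$ and $\zeta_b$. Let $h$ be increasing, with $e_k:=h_k-g_k\ge0$ for $k=a,b$. The density at $h$ of $(T_a,\dots,T_b)$, restricted to the event $O$, is at least
\[
\sigma_a^{-1}\,q(\xi)\,e^{\cS(h)}\,\Pi(h)\,e^{-C(1+\Sigma+\cD_a+\cD_b)},
\]
where $\cD_a=\zeta_a(e_a+\sigma_a)$ and $\cD_b=(1-\zeta_b)(e_b+\sigma_b)$.

Call an end $k\in\{a,b\}$ \emph{regular} if $k\asymp j$, $e_k\le j^{3/5}$ and $j$ is large. At a regular end one may take $\cD_k=e_k^2j^{-2/3}$ instead.
\end{proposition}

\begin{proof}
Apply \eqref{e:top} to the path from $(1,j)$ to $(m,j)$ and then down to $(m,1)$. Both $\sL$ and $\sR$ equal $1$, so the density is $e^{-h_m}$ times the probability of a decreasing event. Delete from this event the constraints that appear in $\Pi$. Integrate the result over the coordinates outside $[a,b]$, with $h_a=A$ and $h_b=B$ fixed and subject to a condition $\mathcal C$. Call the outcome $\Psi(A,B;\mathcal C)$.

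By Harris' inequality, the density of $(T_a,\dots,T_b)$ on $\mathcal C$ lies between $\Pi(h)\Psi(h_a,h_b;\mathcal C)$ and $\Psi(h_a,h_b;\mathcal C)$. By \eqref{e:sbp}, $qe^{\cS}$ is a function $W(h_a,h_b)$ that does not depend on the edge labels. It therefore suffices to bound $\Psi/W$ from below.

\emph{Typical endpoints.} Let $L=\lceil j^{2/3}\rceil$. Let $\mathcal C$ be the condition that
\begin{itemize}
\item $T_k\le f'_{(k,j)}(\zeta_a)\wedge f'_{(k,j)}(\zeta_b)$ for $k\le a$ and for $b\le k\le m$;
\item $T_k\ge g_k-K\sigma_k$ for $k=a,b$, and also for $k=a-L$ or $k=b+L$ when the corresponding end is regular.
\end{itemize}
It implies $O$, as well as $T_a\le g_a$ and $T_b\le g_b$.

Label the edge $(k,k+1)$ by $\zeta_{k+1}$. We have $(\zeta_{k+1}-\zeta_k)\sigma_k\le(k\wedge j)^{1/3}/k$, and $f'_{(k,j)}\le g_k+\sigma_k$ on $[\zeta_k,\zeta_{k+1}]$. Hence $\E\,\cS(T)_+\le C\Sigma$. By Lemma \ref{l:line} and the inequalities of Harris and Markov, $\P(\mathcal C,\ \cS\le K\Sigma)\ge\frac1{10}$ for large $K$. On the other hand, this probability is at most $K\sigma_ae^{K\Sigma}\sup(\Psi/W)$, because $q$ integrates to one. So there is a pair $(A,B)$, with $g_a-K\sigma_a\le A\le g_a$ and $g_b-K\sigma_b\le B\le g_b$, such that
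\[
\Psi(A,B;\mathcal C)/W(A,B)\ge c\,\sigma_a^{-1}e^{-K\Sigma}.
\]

\emph{Raising the endpoints.} Let $\delta_a=h_a-A$ and $\delta_b=h_b-B$, so that $0\le\delta_k\le e_k+K\sigma_k$. Passing from $(A,B)$ to $(h_a,h_b)$ multiplies $W$ by $e^{\zeta_a\delta_a-\zeta_b\delta_b}$. We change variables in $\Psi$ so that each outside coordinate rises by an amount between $0$ and the $\delta$ of its side. This preserves $O$ and increases the probability in the integrand.

In general, translate all the coordinates on each side. The left side costs nothing and the right side costs $e^{-\delta_b}$. The ratio $\Psi/W$ thus loses at most $\zeta_a\delta_a+(1-\zeta_b)\delta_b$ in the exponent.

If $a$ is regular, instead fix the coordinates up to $a-L$ and stretch the next $L$ increments by a common factor. On $\mathcal C$ their sum is $D=L/\zeta_a+O(j^{1/3})$. The Jacobian is therefore
\[
(1+\delta_a/D)^{L-1}=\exp\big(\zeta_a\delta_a+O(1+\delta_a^2j^{-2/3})\big).
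\]
If $b$ is regular, shrink the $L$ increments after $b$ in the same way. The Jacobian is then $\exp(-\zeta_b\delta_b+O(1+\delta_b^2j^{-2/3}))$. In both cases the main term cancels the change in $W$.
\end{proof}

\section{The leading order}\label{s:all}

Fix $\kappa\in(0,\frac12]$, on which constants may depend, and call $v$ \emph{regular} if $x\ge\kappa y$. For Theorem \ref{t:all} take $\kappa=\frac12$. If $v$ is not regular, then $t^{3/2}\asymp\sqrt\ell$, so powers of $\ell$ may be ignored. From now on
\[
g_k=g(k,y),\qquad g_k'=g(n-k,n-y),\qquad s_k=\min\{\tfrac12,\max\{z_2,\zeta(k,y)\}\}\quad(k\ge x).
\]
Let $\nu_k=s_k-s_{k-1}$ for $x<k\le y$. Then $0\le\nu_k\le C/\ell$ and $\sum\nu_k=\lambda-\theta$. Also $\nu_k>0$ only if $k>k_2$, and $k_2\ge y/9$.

\subsection{Upper bound}\label{s:ub}
We may assume that $\ell$ is large. Let $F=T$, and let $G(u)$ be the passage time from $u$ to $\bn-\bo$, computed with an independent copy of $\omega_v$. We look at $F$ and $G$ along the down-right paths
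\[
\pi:\ (k,y)_{k\le x},\ (k,y-1)_{k\ge x}\qquad\text{and}\qquad \pi':\ (k,y+1)_{k\le x},\ (k,y)_{k\ge x},
\]
respectively. Both paths contain $v$, and the two profiles are independent. Put $M=F(v)+G(v)$. For $k>x$ put $F_k=F(k,y-1)$ and $G_k=G(k,y)$.

If $v\in\Gamma_n$, then $M\ge T_n$. So, for a given $L\ge1$, the following event occurs:
\[
\cB:\quad F(k,y)+G(k,y+1)\le M\quad(x-L\le k\le x),\qquad F_k+G_k\le M\quad(x<k\le x+L).
\]
It depends only on increments. For $L=0$ we let $\cB$ be the whole space. The reflection $u\mapsto(n-u_2,n-u_1)$, with labels changed by $z\mapsto1-z$, lets us apply Proposition \ref{p:up} to $G$. In the original coordinates, its functional is
\[
\cS'=\sum_u\int_{z_u^+}^{z_u^-}(f'_{\bn-u}(z)-G(u))\,dz .
\]

Choose $K$ so that $\lambda x\ge\ell^{2/3}$ whenever $v$ is regular and $d\ge K\ell^{2/3}$. If $d<K\ell^{2/3}$, take $L=\lceil2K\ell^{2/3}\rceil$ and apply \eqref{e:dom} to both profiles on the columns $|k-x|\le L$. Lemma \ref{l:rw}(a), used on each side of $v$, gives $\P(\cB)\le C/L$, as required.

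Now let $d\ge K\ell^{2/3}$. Take $L=\lfloor\ell^{2/3}\rfloor$ if $v$ is regular, and $L=0$ otherwise. Thus $L\le\lambda x\le d/2$. We use the following pieces and labels.
\begin{itemize}
\item For $F$, the piece of $\pi$ from $(x-L,y)$ to $b=(\lceil k_2(y-1)/y\rceil,\,y-1)$. All labels before $v$ are $z_1$, and all labels after $v$ are $z_2$.
\item For $G$, the piece of $\pi'$ from $(x-L,y+1)$, or from $v$ if $L=0$, to $(y,y)$. All labels before $v$ are $z_3$, and the label after $(k,y)$ is $s_k$.
\end{itemize}
By Lemma \ref{l:par}(c), both pieces contain the columns involved in $\cB$, and $s_k=z_2$ for $k\le x+L$. The vertical edges have rates $1-z_3\ge z_1$ and $1-z_2\ge z_2$. So Lemma \ref{l:rw}(a) gives, for regular $v$,
\begin{equation}\label{e:ballot}
Q(\cB)\le C(\lambda+L^{-1/2})^2\le Ct^2\ell^{-2/3}.
\end{equation}

Next we bound the end factors. Lemma \ref{l:par}(c) shows that Lemma \ref{l:end}(a) applies at both initial vertices. For $G$, when $L\ge1$, the condition to check is
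\[
\Big(\frac{z_3}{1-z_3}\Big)^2\ge1+\frac{2d}{n-y}\ge\frac{n-x+L}{n-y-1}.
\]
At $b$ we have $0\le\zeta(b)-z_2\le C/\ell$, so $1/\Theta\le C$ by Lemma \ref{l:end}(c). At the last vertex for $G$, $\Theta\equiv1$. The end factors therefore contribute at most $C$ if $v$ is regular, and at most $e^{C\sqrt\ell}$ in general.

We have $f'_{\bn-(k,y)}=f'_\bn-f'_{(k,y)}$, and $f'_{(k,y)}=g_k+O(1)$ on $[s_{k-1},s_k]$ when $\nu_k>0$. Since $f_\bn(\frac12)=0$, Lemma \ref{l:par}(d) gives
\begin{equation}\label{e:act}
\begin{split}
\cS+\cS'&=f_v(z_2)-f_v(z_1)+f_w(z_3)-f_w(z_2)+f_\bn(z_2)-\lambda M+\sum\nu_k(g_k+G_k)+O(1)\\
&=-I+4n\theta-\lambda M+\sum\nu_k(g_k+G_k)+O(1).
\end{split}
\end{equation}
Let $Y=\sum\nu_k(F_k+G_k)$. On $\{v\in\Gamma_n\}$ we have $\lambda M\ge Y+\theta T_n\ge Y+\theta(F_y+G_y)$. Therefore
\begin{equation}\label{e:ind}
\one\{v\in\Gamma_n\}\le\one_\cB\,e^{\lambda M-Y-\theta T_n}\le C\,\one_\cB\,e^{-I}e^{-\cS-\cS'}\,\Xi\,\Xi',
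\end{equation}
where
\[
\Xi=\exp\Big(\sum\nu_k(g_k-F_k)+\theta(g_y-F_y)\Big),\qquad \Xi'=e^{\theta(g_y'-G_y)}.
\]
The variable $\Xi$ involves only vertices of $\pi$ from $b$ onwards, and $\Xi'$ only the last vertex for $G$. By Jensen's inequality and \eqref{e:low}, both have second moment at most $e^{Ct^{3/2}}$. Apply Proposition \ref{p:up} to $F$ with $G$ fixed, and then to $G$. This gives
\begin{equation}\label{e:ub}
\P(v\in\Gamma_n)\le Q(\cB)\,e^{-I+Ct^{3/2}} .
\end{equation}
With \eqref{e:ballot}, this is the upper bound of Theorem \ref{t:all}.

\subsection{Lower bound}\label{s:lb}
Assume until the end of this subsection that $\ell$ is large. Now let $F_k=T(k,y-1)$, and let $G_k$ be the passage time from $(k,y)$ to $\bn-\bo$ in the original weights. Put $M=F_x+G_x$. Almost surely, $v\in\Gamma_n$ if $F_k+G_k\le M$ for all $1\le k<n$.

For $k<x$, label the edge $(k,k+1)$ by $z_1$ for $F$ and by $z_3$ for $G$. For $k\ge x$, label it by $s_k$ for both. Our target profiles are
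\[
m_k=f'_{(k,y)}(z_1),\quad m_k'=f'_{\bn-(k,y)}(z_3)\quad(k\le x);\qquad m_k=f'_{(k,y)}(s_k),\quad m_k'=4n-m_k\quad(k\ge x).
\]
The definitions agree at $x$ by Lemma \ref{l:par}(b). For $k\ge x$ we have $m_k\le2k+2y$, so $m_k'\ge f'_{\bn-(k,y)}(\frac12)$. Hence $m\ge g$ and $m'\ge g'$. Also $m+m'$ is nondecreasing up to $x$ and constant afterwards.

Write $\delta=F-m$ and $\delta'=G-m'$. Under $Q$, the differences $\delta_k-\delta_x$ and $\delta_k'-\delta_x'$ have mean $O(1)$, and mean zero for $k\le x$.

We apply Proposition \ref{p:low} to $F$ on columns $[a,b]$. After the rotation $u\mapsto\bn-u$, we apply it to $G$ on columns $[a',b']$, where $a'$ may be negative. Call the two outside events $O$ and $O'$. Compared with \eqref{e:act}, the labels of $F$ add $\sum\nu_k(g_k-F_k)+O(1)$. Since $m_k=g_k$ when $\nu_k>0$, we get
\begin{equation}\label{e:act2}
\cS+\cS'=-I-\lambda\delta_x-\theta\delta_x'+\sum\nu_k(\delta_k'-\delta_x'-\delta_k)+(\text{four end terms})+O(1).
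\end{equation}
An end term is the integral between an end label and the neighbouring one of $z_1,z_3,\frac12$. Put $\sigma=\ell^{1/3}$, $\sigma'=n^{1/3}$ and $N=\lfloor\ell^{2/3}\rfloor$. Note that $\theta\sigma'\le\lambda\sigma\le t$.

\emph{Regular vertices.} Take
\[
a=\lfloor k_1\rfloor-N,\qquad b=y+N,\qquad a'=\lfloor k_3\rfloor-N-\lceil n^{2/3}\rceil,\qquad b'=b+\lceil n^{2/3}\rceil .
\]
By Lemma \ref{l:par}, all columns of each window are comparable to its row in the coordinates of Proposition \ref{p:low}. Moreover $b-a\le Ct\sigma^2$ and $b'-a'\le Ct\sigma'^2$. For some $c_0>0$ we have
\[
1/\zeta(a,y-1)\ge2+2c_0/\sigma,\qquad 1/\zeta(b,y-1)\le2-2c_0/\sigma.
\]
We choose large constants $K_0,K_1,K_2,K_3$ in this order, and impose three conditions on the increments.
\begin{enumerate}
\item For $|k-x|\le N$, we have $F_k+G_k\le M$ and $|\delta_k-\delta_x|\vee|\delta_k'-\delta_x'|\le K_2\sigma$. At $k=x\pm N$, we have $F_k+G_k\le M-K_1\sigma$.
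\item On the rest of $[a,b]$, both $\delta$ and $\delta'$ stay within $\sigma$ of their values at the nearer of $x\pm N$.
\item At a point of $[a',b']$ at distance $i$ from $[a,b]$, the value of $\delta'$ is within $\min(K_0\sigma+c_0i/\sigma,\,K_0\sigma')$ of its value at the nearer of $a,b$.
\end{enumerate}
These involve disjoint sets of increments. Condition (1) has $Q$-probability at least $c/N$, by Lemma \ref{l:rw}(b) on each side. On the left we use $z_1\le\frac12\le z_3$. On the right we use summation by parts, the weights $1/s_k\in[2,4]$ being nonincreasing. Condition (2) has probability at least $e^{-Ct}$, by Lemma \ref{l:rw}(c).

For (3) we use the elementary bound
\begin{equation}\label{e:amgm}
K\sigma+c_0i/\sigma\ge2\sqrt{Kc_0i}\qquad(K>0).
\end{equation}
By Kolmogorov's inequality on dyadic blocks, with probability at least $\frac12$ the first $\lceil n^{2/3}\rceil$ steps on a given side obey half the bound in (3). By \eqref{e:amgm}, the remaining steps then have room $\sigma'$. So Lemma \ref{l:rw}(c) shows that (3) has probability at least $e^{-Ct}$.

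We claim that (1)--(3), $O$ and $O'$ imply $v\in\Gamma_n$. By (1) and (2), $F_k+G_k\le M$ on $[a,b]$, and $F_k+G_k\le M-(K_1-2)\sigma$ at $k=a,b$. At $k=a-i$, the event $O$ gives
\[
F_k\le F_a-2i-2c_0i/\sigma+C\sigma .
\]
By (3) and $O'$, we have $G_k\le G_a+2i+K_0\sigma+c_0i/\sigma$, with an extra $C\sigma'$ if $k<a'$. In that case $i\ge n^{2/3}$, and \eqref{e:amgm} bounds the extra term by $C\sigma+c_0i/\sigma$. So $F_k+G_k\le F_a+G_a+(K_0+C)\sigma$. The same argument works to the right of $b$. A large $K_1$ now proves the claim.

Finally we restrict the heights to
\begin{equation}\label{e:heights}
\delta_x\in[K_3\sigma,(K_3+1)\sigma],\qquad \delta_x'\in[K_3\sigma',(K_3+1)\sigma'].
\end{equation}
Then $\sigma\le\delta\le C\sigma$ and $\sigma'\le\delta'\le C\sigma'$ on the windows. Thus all four ends are regular with $\cD=O(1)$, and the end terms are $O(1)$. By \eqref{e:bar}, both factors $\Pi$ are at least $e^{-Ct}$. Both sums $\Sigma$ are $O(t)$, and \eqref{e:act2} equals $-I+O(t)$. Integration over \eqref{e:heights} cancels the two prefactors in Proposition \ref{p:low}. We conclude that
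\[
\P(v\in\Gamma_n)\ge c\,\ell^{-2/3}e^{-I-Ct}.
\]

\emph{Vertices with $x<y/2$.} It suffices to achieve
\begin{equation}\label{e:near}
F_k+G_k\le M+C\sqrt\ell\qquad(1\le k<n)
\end{equation}
with probability at least $e^{-I-C\sqrt\ell}$. Indeed, adding $C\sqrt\ell+1$ to $\omega_v$ then puts $v$ on the geodesic, and this changes the density by the factor $e^{-C\sqrt\ell-1}$.

We keep \eqref{e:heights}, and require $\delta$ and $\delta'$ to stay within $\sigma$ of $\delta_x$ and $\delta_x'$ on $[x,b]$. This has $Q$-probability at least $e^{-Ct}$.

For $F$ take $a=\lceil k_1\rceil\in[1,x]$, and require
\begin{equation}\label{e:cyc}
\delta_k\ge\delta_x\ \text{ and }\ F_k\le F_x-2(x-k)+\sigma\quad(a\le k\le x),\qquad \delta_a\le\delta_x+1 .
\end{equation}
Under $Q$ we have $\delta_{x-i}-\delta_x=(i-S_i)/z_1$, where $S$ has steps of rate one. Let $i_0=x-a$; there is nothing to require if $i_0=0$. The event $S_{i_0}\in[i_0-z_1,i_0]$ has probability at least $cz_1/\sqrt{i_0}$. Given $S_{i_0}$, the walk stays below its chord with probability $1/i_0$, by cyclic symmetry. So the conditions on $\delta$ hold with probability at least $\ell^{-C}$. As $z_1\le\zeta(1,2)<0.42$, the exponential martingale bound shows that the condition on $F$ fails with probability at most $e^{-c\sigma}$. Hence \eqref{e:cyc} has probability at least $\ell^{-C}$.

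Together with $O$, it gives $F_k\le F_x-2(x-k)+C\sqrt\ell$ for $1\le k\le x$. The end term at $a$ is nonnegative, since $f'_{(a,y-1)}\le m_a\le F_a$ on $[z_1,\zeta(a,y-1)]$. We also have $e_a\le1/z_1+C\sigma$ and $\zeta(a,y-1)\le C(z_1+\ell^{-1/2})$. Since $z_1\ge1/\ell$, this gives $\cD_a\le C\sqrt\ell$.

For $G$ there are two cases. In both, $k_3\le x-d<0$.
\begin{itemize}
\item If $y\le3n/4$, keep $b,a',b'$ as before, so that both ends for $G$ are regular. Impose (3) to the right of $b$. Require $\delta'$ to stay within $\sigma$ of $\delta_x'$ on $[1,x]$, and within $\sigma'$ of $\delta_1'$ on $[a',1]$. This has probability at least $e^{-Ct}$. The previous argument gives \eqref{e:near} to the right of $b$.
\item If $y>3n/4$, then $\ell\asymp n$ and $z_3\ge\frac34$. Take $b=b'=y$ and $a'=\lceil k_3\rceil\ge-16n^2$. Require
\[
\delta_k'\ge\delta_x'\ \text{ and }\ G_k\le G_x+2(x-k)+\sigma\quad(a'\le k\le x),\qquad \delta_{a'}'\le\delta_x'+1 .
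\]
As for \eqref{e:cyc}, this has probability at least $n^{-C}$, and the end term at $a'$ is nonnegative. At both ends for $G$ we have $e\le C\sigma'$, so the general values of $\cD$ are $O(n^{1/3})$. Also $\Sigma\le Cn^{1/3}\log n$. To the right of $y$, \eqref{e:near} follows directly from $O$ and $O'$.
\end{itemize}
In both cases $G_k\le G_x+2(x-k)+\sigma$ on $[1,x]$, so \eqref{e:near} holds for all $k$.

To bound $\Pi$ for $F$, use Lemma \ref{l:line} with the lines $z_1$ and $z_2$, and \eqref{e:bar} on $[k_2,b]$. For $G$, the lines $z_3$ and $\frac12$ suffice. The remaining end terms are $O(1)$, so \eqref{e:act2} is at least $-I-Ct$. Proposition \ref{p:low} now gives \eqref{e:near} with the required probability.

\emph{Bounded $\ell$.} Suppose that $\ell<\ell_0$, where $\ell_0$ is large enough for the arguments above. The finitely many cases with $n<2\ell_0$ have positive probability. Otherwise $\Gamma_n$ visits $(\ell_0,\ell_0)$ with probability at least $c$. With probability at least $c/2$, the total weight of $[1,\ell_0]^2$ is at most $C$ as well. On that event, adding $C+1$ to $\omega_v$ puts $v$ on the geodesic. This completes the proof of Theorem \ref{t:all}. \qed

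\section{The second order}\label{s:sec}

We may assume that $\kappa\le\frac12$. Let $x\ge\kappa n$, so that $v$ is regular, $\ell\asymp n$ and $\theta\asymp\lambda$. We work along an arbitrary sequence with $t\to\infty$, and must show that
\[
\log\big(n^{2/3}\P(v\in\Gamma_n)\big)=-I+\tfrac{16}3\sqrt{n\theta^3}+o(t^{3/2}).
\]
The function $U\mapsto\theta U-U^3/(192n)$ has maximum $\frac{16}3\sqrt{n\theta^3}$ on $(0,\infty)$, attained at
\[
U:=8\sqrt{\theta n}\asymp t^{1/2}n^{1/3}.
\]
So Proposition \ref{p:known}(b) and \eqref{e:low} give, for fixed $p>0$,
\begin{equation}\label{e:lap}
\E e^{p\theta(4n-T_n)}\le\exp\big(\tfrac{16}3p^{3/2}\sqrt{n\theta^3}+o(t^{3/2})\big).
\end{equation}

\subsection{Upper bound}
We use the notation of Section \ref{s:ub}.

\begin{lemma}\label{l:dec}
For fixed $p>0$, the expectations of $\exp(p\sum\nu_k(g_k-F_k))$ and of $\exp(p\sum\nu_k(g_k'-G_k))$ are at most $e^{o(t^{3/2})}$.
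\end{lemma}

\begin{proof}
The two cases are alike. Fix an integer $m$; the constants $C$ below do not depend on it. Split $(x,y]$ into residue classes modulo $\lceil d/m\rceil$. Since $\nu_k\le C/n$, Jensen's inequality reduces the claim to a bound on
\[
\E\exp\Big(\mu\sum_i(g(u_i)-T(u_i))_+\Big),\qquad \mu=C\lambda/m .
\]
Here the $u_i$ are at most $m$ points of one row, at least $d/m$ apart, with coordinates of order $n$.

Split the segment from $\bo$ to $u_i$ at $\lfloor u_i/m\rfloor$. Let $Z_i'$ and $Z_i''$ be the positive parts of the deficits, relative to $g$, of the passage times of the two pieces. Then $(g(u_i)-T(u_i))_+\le Z_i'+Z_i''+C$, and by Cauchy--Schwarz we may treat the two sums separately. Jensen's inequality and \eqref{e:low} give $\E e^{2\mu\sum Z_i'}\le C\exp(Ct^{3/2}/\sqrt m)$.

The second pieces lie in disjoint strips of width $c_mtn^{2/3}$. Let $\cG$ be the event that each of their geodesics stays in its strip and that each $Z_i''\le t^{5/4}n^{1/3}$. By Proposition \ref{p:known}(c) and \eqref{e:low}, $\P(\cG^c)\le e^{-c_mt^3}$. Since $\E e^{4\mu\sum Z_i''}\le e^{Ct^{3/2}}$, the contribution of $\cG^c$ tends to zero.

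On $\cG$, each $Z_i''$ equals the deficit $\tilde Z_i$ of the best path inside the strip, and the $\tilde Z_i$ are independent. Moreover
\[
\E[e^{2\mu\tilde Z_i};\ \tilde Z_i\le t^{5/4}n^{1/3}]\le\E e^{2\mu Z_i''}+e^{Ct^{9/4}}\P(\cG^c)\le C\exp(Ct^{3/2}m^{-3/2}).
\]
The product over $i$ is at most $C^m\exp(Ct^{3/2}/\sqrt m)$. As $m$ is arbitrary, the lemma follows.
\end{proof}

Let $X$ be the vector of values of $F$ on $\pi$ and of $G$ on $\pi'$, in the columns $|k-x|\le L$. Let $\cH$ be the event that, at all these vertices,
\[
F(u)\ge f_u'(\zeta(v))\qquad\text{and}\qquad G(u)\ge f'_{\bn-u}(\zeta(w))
\]
respectively. We first show that $\cH^c$ is negligible.

\begin{lemma}\label{l:high}
$\P(v\in\Gamma_n,\ \cH^c)\le n^{-2/3}e^{-I-ct^3}$.
\end{lemma}

\begin{proof}
Let $\Delta=c_1\lambda^2n$ with $c_1$ small, and note that $\lambda L=o(\Delta)$. On $\cH^c$ one of three things happens: $F(v)\le g(v)+2\Delta$; or $G(v)\le g(w)+2\Delta$; or one of the four walks leaving $v$ deviates from its $Q$-mean by more than $\Delta$ within $L+1$ steps.

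By Lemma \ref{l:par}(c), $\mu:=(\zeta(v)-z_1)/2\asymp\lambda$. In the first case, repeat the proof of \eqref{e:ub} with the label $z_1+\mu$ in place of $z_1$. Lemma \ref{l:end}(a) and \eqref{e:ballot} still apply, because $L/n=o(\lambda)$. By \eqref{e:fp}, the right side of \eqref{e:ind} gains the factor
\[
\exp\Big(-\int_{z_1}^{z_1+\mu}(f_v'(z)-F(v))\,dz\Big)\le e^{-ct^3}.
\]
The second case is the same, with $z_3$ moved halfway to $\zeta(w)$.

The third case is an event for the increments, and it can be included in $\cB$ in \eqref{e:ub}. To bound its $Q$-probability, change the rates of the deviating walk by $\pm c\lambda$ until the deviation occurs. On the event, the new density exceeds the old one by a factor of at least $\exp(c\lambda\Delta-C\lambda^2L)\ge e^{ct^3}$. Under the new law \eqref{e:ballot} still holds, by coupling with the most favourable constant rates. So the $Q$-probability is at most $n^{-2/3}e^{-ct^3}$.
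\end{proof}

Consider both profiles on all the columns $1,\dots,n-1$, and continue their paths until they reach the sides of their quadrants. Then $V=1$ at both ends in \eqref{e:schur}. That density is therefore log-linear on a sublattice, and hence multivariate totally positive of order two (MTP$_2$). This property passes to marginals, products and log-linear tilts \cite{KR}. So the two profiles are jointly MTP$_2$ under $d\P^\circ=e^{-Y}d\P/\E e^{-Y}$.

Now $T_n$ is an increasing function of the profiles. Indeed, it is the maximum of the sums $F(k,y)+G(k,y+1)$ for $k\le x$, the sums $F_k+G_k$ for $k>x$, and $F(v)+G_{x+1}$. By the MTP$_2$ property, $\E^\circ[e^{-\theta T_n}\mid X=h]$ is decreasing in $h$ \cite{KR}. Hence
\[
\E^\circ e^{-\theta T_n}\ge\P^\circ(X\le h)\,\E^\circ[e^{-\theta T_n}\mid X=h].
\]
For $h$ in $\cH$, Harris' inequality and Lemma \ref{l:line}, used on four rows, give $\P^\circ(X\le h)\ge\P(X\le h)\ge e^{-4}$. Since $\one_\cB e^{\lambda M}$ is a function of $X$, the first inequality in \eqref{e:ind} yields
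\[
\P(v\in\Gamma_n,\ \cH)\le e^4\ \E^\circ[e^{-\theta T_n}]\ \E[\one_\cB e^{\lambda M-Y}] .
\]

By \eqref{e:act}, Proposition \ref{p:up}, \eqref{e:ballot} and Lemma \ref{l:dec}, the last factor is at most $n^{-2/3}\exp(-I+4n\theta+o(t^{3/2}))$. For the middle factor let $\bar Y=\sum\nu_k(g_k+g_k')$. Jensen's inequality gives $\E e^{\bar Y-Y}\ge1$. So, for conjugate exponents $p,p'$,
\[
\E^\circ e^{\theta(4n-T_n)}\le\big\|e^{\theta(4n-T_n)}\big\|_p\,\big\|e^{\bar Y-Y}\big\|_{p'}\le\exp\big(\tfrac{16}3\sqrt{pn\theta^3}+o(t^{3/2})\big),
\]
by \eqref{e:lap} and Lemma \ref{l:dec}. Letting $p\downarrow1$ and using Lemma \ref{l:high} proves the upper bound in Theorem \ref{t:second}.

\subsection{Lower bound}
Let $B=\lceil4\sqrt{Un}\rceil\asymp t^{1/4}n^{2/3}$ and $J=[y-B,y+B]$. Note that $B=o(d)$. Fix $\epsilon\in(0,\frac18)$ and put $U'=(1-8\epsilon)U$. The next lemma realizes a low total passage time by means of one deterministic Lipschitz curve, at no extra cost.

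\begin{lemma}\label{l:sep}
There is a function $\beta$ on $J$, with $\beta_{k+1}-\beta_k=2+O(Un^{-2/3})$, such that
\begin{multline*}
\P\big(T(k,y-2)\le\beta_k\ \ \forall k\in J\big)\ \P\big(T(n-k,n-y-1)\le4n-U'-\beta_k\ \ \forall k\in J\big)\\
\ge\exp\big(-U^3/(192n)-o(t^{3/2})\big).
\end{multline*}
\end{lemma}

\begin{proof}
Write $\bar T(u)=T(u)-2u_1-2u_2$, $j=y-2$ and $j'=n-y-1$. Let $r=\lfloor\eta n\rfloor$, with $\eta>0$ small. Cut a square of side $N'=j+j'+2r$ above its row $j+r$. The centred profiles on the two sides of the cut are independent, and have the laws of
\[
P_k=\bar T(k+r,j+r)\qquad\text{and}\qquad P_k'=\bar T(n-2-k+r,j'+r).
\]
Let $\mathcal A$ be the event that the passage time across this square is at most $4N'-U$. On $\mathcal A$ we have $P_k+P_k'\le-U$ for all $k$. By Proposition \ref{p:known}(b), $\P(\mathcal A)\ge\exp(-U^3/(192n)-o(t^{3/2}))$.

\emph{Discretization.} Let $D=\lceil n^{2/3}/t\rceil$, and call the multiples of $D$ within $3B$ of $y$ grid points. There are $O(t^{5/4})$ of them. Consider the event that, for every grid point $k$ and all $0\le i\le D$,
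\[
P_k\wedge P_k'\ge-CU,\qquad P_{k-i}\le P_k+\epsilon U,\qquad P_{k+i}'\le P_k'+\epsilon U .
\]
By \eqref{e:low}, the first condition fails with probability $o(\P(\mathcal A))$ if $C$ is large. The other two exclude lower deviations of sums of at most $D$ increments. Under $Q$, each such deviation has probability at most $e^{-c\epsilon^2U^2/D}\le e^{-c\epsilon^2t^2}$. The extra factor in \eqref{e:dom} is $e^{O(t^{3/4})}$. So the event holds together with $\mathcal A$ with probability at least $\P(\mathcal A)/2$.

On this intersection $|P_k|\le CU$ at the grid points. Let $\alpha^0_k$ be the value of $P$ at the first grid point $\ge k$, rounded up to a multiple of $\epsilon U$. Then
\begin{equation}\label{e:two}
P_k\le\alpha^0_k+\epsilon U\qquad\text{and}\qquad P'_{k+D}\le-U-\alpha_k^0+2\epsilon U\qquad(|k-y|\le2B).
\end{equation}
There are $e^{O(t^{5/4})}$ possibilities for $\alpha^0$. So for some deterministic $\alpha^0$ with $|\alpha^0|\le CU$, the two events in \eqref{e:two} have probabilities $p_1,p_2$ with $p_1p_2\ge\P(\mathcal A)e^{-o(t^{3/2})}$.

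\emph{Smoothing.} Let $0\le i<n^{2/3}$. By superadditivity, $P_{k+i}$ is at least $\bar T(r+i,r)$ plus a copy of the process $\bar T(k,j)$. By \eqref{e:low},
\[
\P(\bar T(r+i,r)<-\epsilon U)\le C\exp(-c\epsilon^3t^{3/2}/\eta),
\]
which is less than $p_1/2$ if $\eta$ is small. Hence
\[
\P\big(\bar T(k,j)\le\alpha^0_{k+i}+4\epsilon U\ \ \forall k\in J\big)\ge p_1/2 .
\]
In the same way, $P'_{k+i+D}$ is at least a copy of $\bar T(r-2-i-D,r)$ plus a copy of the process $\bar T(n-k,j')$. Hence
\[
\P\big(\bar T(n-k,j')\le-U-\alpha^0_{k+i}+4\epsilon U\ \ \forall k\in J\big)\ge p_2/2 .
\]
By log-concavity, both bounds remain true when $\alpha^0_{k+i}$ is replaced by its average $\alpha_k$ over $i$. The increments of $\alpha$ are $O(Un^{-2/3})$. Take $\beta_k=2k+2y+\alpha_k+4\epsilon U$.
\end{proof}

We now repeat the argument of Section \ref{s:lb} for regular vertices, with $b=y+B$, $b'=b+\lceil n^{2/3}\rceil$, and lower targets. Define
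\[
\psi_k=(g_k'-m_k'+U')_+\quad(k\notin J),\qquad \psi_k=(g_k'-m_k'+U')_+\wedge(m_k-\beta_k)_+\quad(k\in J),
\]
\[
\tilde m_k=m_k-\psi_k\one\{k\ge x\},\qquad \tilde m_k'=m_k'-U'+\psi_k .
\]
For $k\ge x$ we have $m_k'-g_k'\ge(k-y)^2/(4n)$. For $k\le x$ we have $m_k'-g_k'\ge c(k-k_3)^2/n$. So $\psi$ vanishes except within $B/2$ of $y$ and within $CB$ of $k_3$. In particular it vanishes on $|k-x|\le N$. We have $0\le\psi\le U$, and the increments of $\psi$ are $O(Un^{-2/3})=o(1)$. Thus
\[
\sum(\psi_{k+1}-\psi_k)^2=O(t^{5/4}).
\]

Impose (1)--(3) and \eqref{e:heights} with $F-\tilde m$ and $G-\tilde m'$ in place of $\delta$ and $\delta'$. Condition (1) is unchanged. Since $\sigma\asymp\sigma'$, Lemma \ref{l:rw}(c) with $r=\sigma$ gives (2) and (3) with probability $e^{-O(t^{5/4})}$.

The proof that these conditions imply $v\in\Gamma_n$ used the following properties of the targets, all of which persist. The sum $\tilde m+\tilde m'$ is nondecreasing up to $x$ and constant afterwards. The slope of $\tilde m'$ is at least $-2$ to the left of $x$, and equals $-2$ to the right of $b$.

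Off $J$ we have $\tilde m\ge g$ and $\tilde m'\ge g'$. On $J$,
\[
\tilde m\ge g\wedge\beta,\qquad \tilde m'\ge g'\wedge(4n-U'-\beta).
\]
By Harris' inequality, \eqref{e:bar} and Lemma \ref{l:sep}, the product of the two factors $\Pi$ is at least $\exp(-U^3/(192n)-o(t^{3/2}))$.

All four ends are regular with $0\le e\le CU$. So the quantities $\cD$ and $\Sigma$ are $O(t)$, and the end terms are $O(UB/n)=O(t^{3/4})$. For $k\ge x$ we have $\delta_k=-\psi_k+O(\sigma)$ and $\delta_k'=-U'+\psi_k+O(\sigma)$. Hence \eqref{e:act2} gives
\[
\cS+\cS'=-I+\theta U'+2\sum\nu_k\psi_k+O(t)\ge-I+\theta U'-Ct .
\]
Altogether,
\[
\P(v\in\Gamma_n)\ge n^{-2/3}\exp\big(-I+(1-8\epsilon)\theta U-U^3/(192n)-o(t^{3/2})\big).
\]
Letting $\epsilon\downarrow0$ completes the proof of Theorem \ref{t:second}. \qed

\begin{proof}[Proof of Corollaries \ref{c:mod} and \ref{c:dl}]
Here $t$ is as in Corollary \ref{c:mod}, so $\ell=2\gamma n+O(1)$ and $d=2tn^{2/3}+O(1)$. By \eqref{e:Imod} and the definition of $\theta$,
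\[
I=c_\gamma t^3+O(1+t^5n^{-2/3}),\qquad \theta\sim\frac{tn^{-1/3}}{3\sqrt{2\gamma}-4\gamma}.
\]
Theorem \ref{t:second} now gives Corollary \ref{c:mod}.

Let $(x,y)$ be the vertex of $\Gamma_n$ on the line $x+y=\lfloor2\gamma n\rfloor$. By \cite{DV}, $(y-x)/(2^{5/3}n^{2/3})$ converges in law to $\Gamma_\infty(\gamma)$. So the level $r$ corresponds to $t_0=2^{2/3}r$. For the lower bound, sum Corollary \ref{c:mod} over the vertices with $t\in[t_0,t_0+t_0^{-2}]$. For the upper bound, sum it over $t\in[t_0-t_0^{-2},Kt_0]$. By Theorem \ref{t:all} and Lemma \ref{l:par}(d), the vertices with $t>Kt_0$ contribute at most $e^{-cK^3t_0^3}$, which is negligible for large $K$. Let $n\to\infty$, and then $r\to\infty$.
\end{proof}

\end{document}
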